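# Spin-adapted sample-based quantum diagonalization at polynomial cost for many open shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample-based quantum diagonalization can be made spin pure by completing every sampled electronic configuration, at a cost exponential in the number of open shells. We show that no choice of determinants avoids this cost. Any set carrying half the weight of a singlet with $n$ open shells has at least $e^{n/8-1}$ elements, so the existing convergence theorems do not cover such states. We replace spin completion by a local completion followed by spin projection. All roots are exact spin eigenfunctions. Given an inverse-polynomial overlap and gap, we prove convergence with polynomially many samples and polynomial classical time whenever the target is well approximated by the spin projection of polynomially many determinants. The number of open shells is unrestricted. The samples come from qDRIFT circuits that need not conserve spin and whose length is logarithmic in the accuracy. The main tool is a local reconstruction formula for the spin projector. All results are analytical.

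## I. Introduction

Sample-based methods [1,2] let a quantum processor propose Slater determinants and leave the diagonalization to a classical computer. Convergence can be proved when the proposals come from time evolution, as in sample-based Krylov quantum diagonalization (SKQD) [3] and in SqDRIFT [4], its variant compiled with qDRIFT [5]. These proofs, including the sharper one of Ref. [6], assume that polynomially many determinants carry nearly all the weight of the target.

Barison *et al.* [7] made SqDRIFT spin pure through *spin completion*, which adds all determinants of each sampled configuration [8]. Brunander *et al.* [9] build the same spin space from configuration state functions (CSFs). In both constructions, a single sample with $n$ open shells adds exponentially many basis vectors at low spin. Spin-projected determinants [10,11] are a classical alternative, used in configuration interaction [12] and for spin clusters [13]. Kodali *et al.* [14] recently projected selected and quantum-sampled wave functions and found large gains for iron–sulfur clusters. To our knowledge, it was not known whether polynomially many samples suffice to find a state that is compact only after projection.

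In this work we prove that they do. We keep the exact spin purity of Ref. [7] and improve on it in three ways.

1. **Cost.** Each sample adds a bounded number of basis vectors. A polynomial bound guarantees convergence for states that are concentrated after projection (Theorem 1). This class contains the determinant-concentrated states. It also contains states for which every determinant subspace and every spin-completed subspace must be exponentially large (Proposition 1).
2. **Samples.** Even with no completion, the method matches any spin-completed subspace, using a number of samples linear in the dimension of that subspace (Theorem 2).
3. **Circuits.** Neither CSF preparation nor spin-adapted evolution is needed, and only the gap within the target spin sector matters (Lemma 1).

## II. Theory

Let $\hat H$ be a spin-free one- and two-body Hamiltonian on $N_o$ spatial orbitals. We fix the electron number and a target spin $S$, and call the space with $M_S=S$ the *sector*. The target $\psi$ is the lowest spin-$S$ state in the sector, with energy $E_S$. We assume a gap $\Delta>0$ to the next state *of the same spin*.

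A *configuration* lists the orbital occupations, and its *open shells* are the singly occupied orbitals. We order the fermionic modes orbital by orbital. The determinants of one configuration are then strings of $n$ spins, with Hamming distance $|x-y|$. We write $x$ for $|x\rangle$, $v(x)$ for $\langle x|v\rangle$, and $1_{\mathcal D}$ for the projector onto a set $\mathcal D$ of determinants.

### A. Concentration after spin projection

Let $P$ be the projector onto spin $S$ in the sector. Let $R_t=e^{-i\beta\hat S_y}$ with $t=\cos^2(\beta/2)$. Orthogonality of the Wigner functions gives the standard representation [11]

$$
\langle x|P|y\rangle=(2S+1)\int_0^1t^S\langle x|R_t|y\rangle\,dt .\tag{1}
$$

Both matrix elements vanish between different configurations. Within one configuration, for $|x-y|=2k$ and $a=n/2+S$,

$$
\langle x|R_t|y\rangle=(-1)^kt^{n/2-k}(1-t)^k,\qquad
\langle x|P|y\rangle=\frac{(-1)^k(2S+1)}{(a+1)\binom ak}.\tag{2}
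$$

**Definition.** The state $\psi$ is *$(\Lambda,\eta)$-concentrated after projection* if $\|\psi-Pc\|\le\eta$ for some vector $c$ with at most $\Lambda$ nonzero entries and $\|c\|_1\le\Lambda$.

The usual concentration hypothesis is a special case. If $\|\psi-1_{\mathcal D}\psi\|\le\eta$, take $c=1_{\mathcal D}\psi$ and $\Lambda=|\mathcal D|$.

### B. Initial states and circuits

The initial state $\psi_0$ is any state in the sector with $\gamma=|\langle\psi|\psi_0\rangle|>0$. It may be a broken-symmetry determinant.

Up to a constant, write $\hat H=\sum_iw_i\hat h_i$ with $w_i>0$, $\hat h_i$ Hermitian, $\hat h_i^2=1$ and $\lambda=\sum_iw_i$. All terms are kept, including the diagonal ones. Pauli strings qualify. A Hermitian fermionic excitation satisfies $\hat h^3=\hat h$, so it is the average of the two number-conserving involutions $\hat h\pm(1-\hat h^2)$. The terms need not commute with $\hat S^2$.

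Each circuit is drawn independently as follows.

1. Draw $\xi$ from a centred Gaussian of variance $1/(8N)$, and set $\tau=\arctan\xi$.
2. Draw $N$ indices $i_j$ with probabilities $w_i/\lambda$, and form $V=\prod_je^{-i\tau\hat h_{i_j}}$.
3. Draw $t$ uniformly from $[0,1]$, and measure $R_tV\psi_0$ once.

The rotation $R_t$ is one layer of two-mode gates. Let $p(x)$ be the probability of the outcome $x$.

**Lemma 1.** Let $\omega=\frac65(2S+1)$. There is a vector $\Phi=P\Phi$ such that, for every determinant $x$ in the sector,

$$
p(x)\ge\frac{\gamma^2}{\omega}|\Phi(x)|^2,\qquad
\|\Phi-\psi\|\le\frac2\gamma\,e^{-N\Delta^2/(24\lambda^2)} .\tag{3}
$$

The proof is in Appendix A. It uses the fact that the mean of $V$ is an exact function of $\hat H$, which has been exploited in phase estimation [15]. Other sampling bounds for Krylov and qDRIFT states appear in Refs. [4,6,16]. The circuit length required in Ref. [4] grows at least linearly with the number of important determinants. Here the dependence is logarithmic.

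### C. Spin-adapted post-processing of bitstrings

Fix a budget $W\ge1$. Among the determinants of the sector that share the configuration of $x$, let $\mathcal B_W(x)$ be the largest Hamming ball about $x$ with at most $W$ elements.

> **Algorithm 1: Local completion and projection.**
>
> 1. Run $m$ circuits. Let $\mathcal X$ be the set of outcomes that lie in the sector.
> 2. Form the union $\mathcal U$ of the balls $\mathcal B_W(x)$ for $x\in\mathcal X$.
> 3. Diagonalize $\hat H$ in $\mathcal V=\operatorname{span}\{Py:y\in\mathcal U\}$, and return the lowest energy $E$.

Every vector in $\mathcal V$ has spin exactly $S$, and $\dim\mathcal V\le mW$. The choice $W=1$ only projects the samples. The choice $W=\infty$ gives the spin-$S$ subspace of Refs. [7,9].

The projected vectors are never expanded in determinants. Their overlaps are the rational numbers in Eq. (2), so a basis can be selected by exact Gaussian elimination. Each element $\langle y|\hat HP|y'\rangle$ is a sum of $O(N_o^4)$ such numbers weighted by matrix elements of $\hat H$. The classical cost is therefore polynomial in $m$, $W$ and $N_o$.

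The spectrum of $\hat H$ has width at most $2\lambda$. Using the projection of $\psi$ onto $\mathcal V$ as a trial vector gives

$$
0\le E-E_S\le2\lambda\operatorname{dist}(\psi,\mathcal V)^2 .\tag{4}
$$

## III. Results

### A. Limits of determinant subspaces

We begin with an uncertainty relation in the spirit of Ref. [17].

**Proposition 1.** Let $\mathcal D$ be a nonempty set of determinants in the sector, each with at least $n\ge1$ open shells. Then

$$
\|1_{\mathcal D}P\|^2\le\frac{4(2S+1)(1+\ln|\mathcal D|)}{n}.\tag{5}
$$

*Proof.* By Eq. (2), the entries of $1_{\mathcal D}R_t1_{\mathcal D}$ have modulus at most $e^{-un/2}$, where $u=\min(t,1-t)$. Its norm is therefore at most $\min(1,|\mathcal D|e^{-un/2})$. By Eq. (1),

$$
\|1_{\mathcal D}P1_{\mathcal D}\|\le2(2S+1)\int_0^\infty\min\bigl(1,|\mathcal D|e^{-un/2}\bigr)\,du ,
$$

and the right side equals that of Eq. (5). ∎

Consider any singlet supported on configurations with at least $n$ open shells. A set of determinants carrying half its weight has at least $e^{n/8-1}$ elements. This applies to raw samples, Cartesian products, spin completion and classical determinant selection alike. When $n$ grows as a power of $N_o$, the concentration hypothesis of Refs. [3,4,6] fails for every such state.

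### B. Convergence for states concentrated after projection

**Theorem 1.** For every $\delta\in(0,1)$ there is a constant $K=K(\delta)$ with the following property. Let $\psi$ be $(\Lambda,\eta)$-concentrated after projection, with $\Lambda\ge\max(2,N_o)$. Run Algorithm 1 with

$$
W\ge\Lambda^K,\qquad m\ge\frac{\Lambda^K}{\gamma^2},\qquad N\ge\frac{24\lambda^2}{\Delta^2}\ln\frac{\Lambda^K}{\gamma}.
$$

Then, with probability at least $9/10$,

$$
\operatorname{dist}(\psi,\mathcal V)\le K\Lambda^\delta\eta+\frac1\Lambda .\tag{6}
$$

The energy error follows from Eq. (4). Pooling $j$ independent runs lowers the failure probability to $10^{-j}$.

The difficulty is that the samples see $Pc$ rather than $c$. Most of the weight of $Pc$ can be spread over exponentially many determinants. Interference can also make $Pc$ vanish on determinants that are essential in $c$. The next lemma shows that an equivalent coefficient vector can still be read off locally from $Pc$.

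**Lemma 2 (local reconstruction).** For every $\delta\in(0,1)$ there is a constant $K_1$ with the following property. For every $\Lambda\ge\max(2,N_o)$ and every set $Z$ of at most $\Lambda$ determinants in the sector, there is a matrix $\Gamma$ such that:

1. Its nonzero columns are indexed by a set $\mathcal Y$ with $|\mathcal Y|\le\Lambda^{K_1}$. Column $y$ is supported in $\mathcal B_W(y)$ whenever $W\ge\Lambda^{K_1}$.
2. $\|P\Gamma Pz-Pz\|\le\Lambda^{-3}$ for all $z\in Z$.
3. $\|P\Gamma P\|\le K_1\Lambda^\delta$ and $\|P\Gamma\|\le\Lambda^{K_1}$.

The lemma is proved in Appendices B–D. The matrix $\Gamma$ enters only the analysis, and the algorithm knows neither $\Gamma$ nor $Z$.

*Proof of Theorem 1.* Apply Lemma 2 to the support of $c$, and take $\Phi$ from Lemma 1. For $K\ge K_1$, property 1 shows that $v=P\Gamma1_{\mathcal X}\Phi$ lies in $\mathcal V$. Since $\Phi=P\Phi$,

$$
\psi-v=(\psi-Pc)+(Pc-P\Gamma Pc)+P\Gamma P(Pc-\Phi)+P\Gamma1_{\mathcal Y\setminus\mathcal X}\Phi .
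$$

Properties 2 and 3 give

$$
\|\psi-v\|\le\eta+\Lambda^{-2}+K_1\Lambda^\delta\bigl(\eta+\|\Phi-\psi\|\bigr)+\Lambda^{K_1}\|1_{\mathcal Y\setminus\mathcal X}\Phi\| .
$$

By Eq. (3), $\|\Phi-\psi\|\le2\Lambda^{-K}$. Moreover,

$$
\mathbb E\,\|1_{\mathcal Y\setminus\mathcal X}\Phi\|^2\le\frac{\omega}{\gamma^2}\sum_{y\in\mathcal Y}p(y)\bigl(1-p(y)\bigr)^m\le\frac{\omega|\mathcal Y|}{\gamma^2m}\le3\Lambda^{K_1+1-K},
$$

where we used $\omega\le3\Lambda$. By Markov's inequality, this expectation is exceeded tenfold with probability at most $1/10$. Choose $K\ge K_1+1$ so large that the filter term and the sampling term are each at most $1/(4\Lambda)$. Since $\Lambda^{-2}\le1/(2\Lambda)$, Eq. (6) follows. ∎

**Corollary 1.** Suppose $\psi=Pc$ with $\|c\|_1\le C$, where $c$ has any number of nonzero entries. Then Algorithm 1 reaches $\operatorname{dist}(\psi,\mathcal V)\le\varepsilon$ with probability at least $9/10$. Its total cost is polynomial in $N_o$, $C$, $1/\varepsilon$, $1/\gamma$ and $\lambda/\Delta$.

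*Proof.* Keep the $\Lambda\ge C$ largest entries of $c$. The other entries are at most $C/\Lambda$ in modulus, so $\eta\le C/\sqrt\Lambda$. Apply Theorem 1 with $\delta=1/4$ and $\Lambda=O(N_o+(C/\varepsilon)^4)$. ∎

The same argument covers any power-law decay $\eta\le C\Lambda^{-\nu}$ with fixed $\nu\in(0,1]$, by taking $\delta=\nu/2$.

### C. Comparison with full spin completion

When a completed subspace is small enough to be useful, an elementary argument gives explicit constants.

**Theorem 2.** Let $\mathcal D$ be any set of determinants in the sector. Put $\eta=\|\psi-1_{\mathcal D}\psi\|$ and $r=\dim\operatorname{span}\{Px:x\in\mathcal D\}$. For any $W\ge1$ and $\varepsilon\in(0,1)$, take

$$
m\ge\frac{48(2S+1)r}{\gamma^2\varepsilon^2},\qquad N\ge\frac{24\lambda^2}{\Delta^2}\ln\frac8{\gamma\varepsilon}.
$$

Then $\operatorname{dist}(\psi,\mathcal V)\le\eta+\varepsilon$ with probability at least $9/10$.

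*Proof.* Let $\mathcal M=\{x\in\mathcal D:Px\notin\mathcal V\}$. Since $\Phi=\sum_x\Phi(x)Px$,

$$
\operatorname{dist}(\psi,\mathcal V)\le\eta+2\|\Phi-\psi\|+\|1_{\mathcal M}\Phi\| .
$$

The middle term is at most $\varepsilon/2$. Now draw $m+1$ outcomes. At most $r$ of them lie in $\mathcal D$ and have a projection outside the span of the other projections, because such vectors are linearly independent. Exchangeability gives $\mathbb E\,p(\mathcal M)\le r/(m+1)$. By Eq. (3) and Markov's inequality, $\|1_{\mathcal M}\Phi\|^2\le10\omega r/(\gamma^2m)\le\varepsilon^2/4$ with probability at least $9/10$. ∎

If $\mathcal D$ is spin complete, then $r$ is its number of spin-$S$ CSFs. Thus $W=1$ matches the accuracy of the best completed subspace of dimension $r$, up to $\varepsilon$, with a subspace of dimension at most $m$.

### D. A two-centre antiferromagnet

The Lieb–Mattis model [18] illustrates the separation. Take $2a$ electrons in two groups $A$ and $B$ of $a\ge2$ orbitals each, with

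$$
\hat H=U\sum_p(\hat n_p-1)^2+J\,\hat{\mathbf S}_A\cdot\hat{\mathbf S}_B,\qquad U\ge Ja>0 .
$$

The ground state is the singlet formed from two spins $a/2$. It equals $\sqrt{a+1}\,Pz$, where $z$ has all spins up in $A$ and down in $B$. The singlet–triplet gap is $J$, while $\Delta=Ja$. For $\psi_0=z$ we have $\gamma^2=1/(a+1)$.

A trial state with energy error below $J/2$ must have fidelity above $1/2$. By Proposition 1, every determinant subspace containing one has dimension at least $e^{a/4-1}$. The CSF space of Refs. [7,9] has dimension at least $\binom{2a}{a}/(a+1)$. Corollary 1 gives polynomial cost.

Here one projected determinant suffices. Theorem 1 covers superpositions of polynomially many spin patterns, which need not be known, close to one another, or in the same configuration.

## IV. Conclusions

Exact spin purity and provable convergence are compatible with polynomial cost for any number of open shells. The relevant hypothesis is concentration after spin projection, which can hold when concentration on determinants is impossible.

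The result has limits:

- The exponent $K$ is large and we have not optimized it. Theorem 1 is a statement about scaling, and useful values of $W$ must be found numerically.
- We assume noiseless circuits, and polynomial cost requires $1/\gamma$ and $\lambda/\Delta$ to be polynomial.
- Some singlets remain outside the class. For a product of $n/2$ singlet pairs, $|\langle\psi|Pc\rangle|\le2^{-n/4}\|c\|_1$.
- We do not prove a quantum advantage. Ref. [6] discusses when classical methods match sample-based guarantees.

Whether the factor $\Lambda^\delta$ in Eq. (6) can be replaced by a constant is open.

## AI use statement

This manuscript was written by an AI language model. No simulations or experiments were performed.

## Appendix A: Sampling from the randomized circuits

We prove Lemma 1. Since $\hat h_i^2=1$, averaging over the indices gives

$$
\mathbb E[V\mid\xi]=(1+\xi^2)^{-N/2}(1-i\xi\hat H/\lambda)^N .
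$$

Put $e_0=E_S/\lambda$ and $B(\xi)=(1+\xi^2)^{N/2}(1-i\xi e_0)^{-N}$. Then $\mathbb E|B|^2\le\mathbb E\,e^{N\xi^2}=2/\sqrt3$. Also $\mathbb E[BV]=f(\hat H/\lambda)$, where

$$
f(u)=\mathbb E\left(\frac{1-i\xi u}{1-i\xi e_0}\right)^N,\qquad f(e_0)=1 .
$$

Let $g=\Delta/\lambda\le2$ and $e_0+g\le u\le1$. The integrand is analytic for $|\operatorname{Im}\xi|<1$, so we may shift $\xi\to\xi-iy$ with $y=g/12\le1/6$. The modulus of the Gaussian density gains a factor $e^{4Ny^2}$, and

$$
\left|\frac{1-yu-i\xi u}{1-ye_0-i\xi e_0}\right|^2\le\left(\frac{1-yu}{1-ye_0}\right)^2\left(1+\frac{\xi^2}{(1-yu)^2}\right)\le e^{-\frac{12}7yg+\frac{36}{25}\xi^2}.
$$

Hence

$$
|f(u)|\le e^{4Ny^2-\frac67Nyg}\,\mathbb E\,e^{\frac{18}{25}N\xi^2}=(0.82)^{-1/2}e^{-11Ng^2/252}\le2e^{-Ng^2/24}.
$$

Choose the phase of $\psi_0$ so that $\langle\psi|\psi_0\rangle=\gamma$, and set $\Phi=Pf(\hat H/\lambda)\psi_0/\gamma$. Only spin-$S$ eigenstates survive the projection, which gives the second bound in Eq. (3).

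The vector $f(\hat H/\lambda)\psi_0$ lies in the sector, so Eq. (1) gives

$$
\gamma\,\Phi(x)=\mathbb E\bigl[(2S+1)t^SB(\xi)\,\langle x|R_tV|\psi_0\rangle\bigr].
$$

Since $\mathbb E\,t^{2S}=1/(2S+1)$, the Cauchy–Schwarz inequality yields $\gamma^2|\Phi(x)|^2\le(2/\sqrt3)(2S+1)\,p(x)$. ∎

## Appendix B: Inverting the singlet projector near one determinant

Appendices B and C concern $2a$ spins, and $P$ denotes the singlet projector. Let $V_M$ be the span of the strings with $S_z=M$. Set $C_2=V_0$, $C_1=V_1\oplus V_{-1}$ and $C_0=V_0$. Define maps $C_2\xrightarrow{\partial}C_1\xrightarrow{\partial}C_0$ by

$$
\partial v=(S_+v,\,-S_-v),\qquad\partial(u_+,u_-)=S_-u_++S_+u_- ,
$$

and put $\partial=0$ on $C_0$. Then $\partial^2=0$, because $[S_+,S_-]$ vanishes on $V_0$. Also $P\partial=0$ on $C_1$. Adding an element of $\partial C_1$ to a coefficient vector therefore leaves its projection unchanged.

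Fix a *reference* string $x\in V_0$, with up spins on $A$ and down spins on $B$. Fix an integer $D\ge2$ with $a\ge100D$. A string $y$ in $C_i$ has *level* $\ell=|y-x|$ and *grade* $\ell+i$. Let $\mathcal C_x$ be the span of the strings of grade at most $3D$. It is invariant under $\partial$.

**Lemma 3.** There are real operators $h_x:C_i\to C_{i+1}$ and $\Gamma_x:C_0\to C_0$ such that

$$
\partial h_x+h_x\partial=1-\Gamma_xP\quad\text{on }\mathcal C_x ,\tag{B1}
$$

where the term $\Gamma_xP$ acts only on $C_0$. Both operators vanish on strings outside $\mathcal C_x$, never raise the level, and commute with permutations within $A$ and within $B$. Moreover, $\Gamma_x$ is symmetric, $\|\Gamma_x\|\le a+1$, and $\|h_x\|\le3\cdot8^D/\sqrt a$.

*Proof.* We use the homological perturbation method [19] and verify each identity. Split $\partial=\partial_0+\partial_1$. The part $\partial_0$ contains $S_A^-$ and $S_B^+$ and raises the level. The part $\partial_1$ contains $S_A^+$ and $S_B^-$ and lowers it.

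*Blocks.* Decompose the space into multiplets with spins $s$ on $A$ and $s'$ on $B$. Label their vectors $|p,q\rangle$, with $p=s-M_A$ and $q=s'+M_B$. The level is $a-s-s'+p+q$. At the levels present in $\mathcal C_x$, the ladder coefficients in

$$
S_A^-|p-1,q\rangle=\alpha_p|p,q\rangle,\qquad S_B^+|p,q-1\rangle=\beta_q|p,q\rangle
$$

satisfy $pa/2\le\alpha_p^2\le pa$ and $qa/2\le\beta_q^2\le qa$.

The space $\mathcal C_x$ splits into blocks. Block $(p,q)$ consists of $|p,q\rangle$ in $C_0$, of $|p-1,q\rangle$ and $|p,q-1\rangle$ in $C_1$, and of $|p-1,q-1\rangle$ in $C_2$. Vectors with a negative index are omitted.

On this block, $\partial_0$ acts by the column $(\beta_q,-\alpha_p)^T$ and the row $(\alpha_p,\beta_q)$. Hence $\partial_0^2=0$ and $\partial_0\partial_0^\dagger+\partial_0^\dagger\partial_0=\alpha_p^2+\beta_q^2$. Put $h_0=\partial_0^\dagger/(\alpha_p^2+\beta_q^2)$ for $p+q>0$, and $h_0=0$ otherwise. Let $\Pi$ project onto the blocks $(0,0)$. Then $h_0^2=0$ and

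$$
\partial h_0+h_0\partial=1-\Pi+\Theta,\qquad\Theta=\partial_1h_0+h_0\partial_1 .
$$

*Norms.* On block $(p,q)$, the norm of $h_0$ is at most $\sqrt{2/(a(p+q))}$. The map $\partial_1$ sends this block to block $(p-1,q-1)$ with norm at most $\sqrt{a(p+q)}$. Thus $\|\Theta\|\le\sqrt2+\sqrt6<4$. Since $\Theta$ lowers the grade by two, the geometric series for $(1+\Theta)^{-1}$ terminates and has norm at most $2\cdot8^D$. Define

$$
h_x=h_0(1+\Theta)^{-1},\qquad\Gamma_x=(a+1-\ell)\,\Pi ,
$$

and extend both by zero. The stated symmetry, level and norm properties follow. Since $h_0\Theta=h_0\partial_1h_0=\Theta h_0$, we also have $h_x^2=0$.

*The identity on $C_0$.* Here $\partial h_x=1-G$, with $G=\Pi(1+\Theta)^{-1}$. Applying $P$ gives $PG=P$. A block $(0,0)$ has $s=s'$ and $2s=a-\ell$, and its vector has singlet weight $1/(2s+1)$. Therefore $\Gamma_xP\Pi=\Pi$, and $G=\Gamma_xPG=\Gamma_xP$.

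*The identity on $C_2$.* Here $1+\Theta=h_0\partial$ and $(1+\Theta)\partial=\partial h_0\partial=\partial(1+\Theta)$. Hence $h_x\partial=1$.

*The identity on $C_1$.* If $\partial u=0$, then $(1+\Theta)u=\partial h_0u$. So $1+\Theta$ maps the kernel of $\partial$ bijectively to itself, and $u=\partial h_xu$ on this kernel. For general $u$, the vector $u-h_x\partial u$ lies in the kernel, since $G\partial=\Gamma_xP\partial=0$. Using $h_x^2=0$, we obtain $u-h_x\partial u=\partial h_xu$. ∎

We next show that symmetry forces these operators to be local. Let $\|O\|_1$ be the largest absolute column sum of a matrix $O$. Let $\|O\|_{\rm abs}$ be the operator norm of its entrywise absolute value. Both norms are submultiplicative, and neither increases when entries are set to zero.

**Lemma 4.** There is an absolute constant $C$ such that, for $O=h_x$ or $O=\Gamma_x$, every string $z$ and every $r\ge0$,

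$$
\|O\|_1,\ \|O\|_{\rm abs}\le C^D\|O\|,\qquad
\Bigl(\sum_{|y-z|>r}|O(y,z)|^2\Bigr)^{1/2}\le C^D\|O\|\,\sigma^r ,
$$

where $\sigma=(3D/a)^{1/4}$.

*Proof.* Let $y$ and $z$ have level at most $3D$. Relative to $x$, suppose they share a set $I$ of $k$ flips, while $i$ flips belong only to $y$ and $j$ only to $z$. Then $|y-z|=i+j$, and $O(y,z)=0$ unless $i\le j$. Write $t_i=a^i/i!$, which is increasing in $i$ in this range.

Choose two disjoint pools of $\lceil a/3\rceil$ spins in $A\setminus I$, and two more in $B\setminus I$. Let $u$ be the sum of all strings obtained by moving the private flips of $y$ into the first pools, each flip staying within $A$ or within $B$. Define $v$ in the same way from $z$ and the second pools. These sums have $n_u\ge4^{-i}t_i$ and $n_v\ge4^{-j}t_j$ terms. Permutation symmetry gives $\langle u|O|v\rangle=n_un_vO(y,z)$. Hence

$$
|O(y,z)|\le2^{i+j}\|O\|/\sqrt{t_it_j}.\tag{B2}
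$$

For fixed $z$ there are at most $2^{3D}$ choices of $I$ and $3D+1$ choices of $i$. Each choice leaves at most $\binom{2a}{i}\le2^it_i$ strings $y$. In the three estimates below we omit factors bounded by $C^D$ and powers of $\|O\|$.

- The column sum is at most $\max_{i\le j}\sqrt{t_i/t_j}\le1$.
- If $i+j>r$, then $j>r/2$. The squared tail is at most $\max_{j>r/2}1/t_j\le(3D/a)^{r/2}$.
- Put $\nu(y)=t_{\ell(y)}^{-1/2}$, and note that $t_{k+i}\le t_kt_i\le2^{3D}t_{k+i}$. Then $\sum_y|O(y,z)|\nu(y)$ is at most the largest value of $t_i(t_it_j)^{-1/2}(t_kt_i)^{-1/2}=(t_jt_k)^{-1/2}$, which is at most $\nu(z)$. The same estimate holds with $y$ and $z$ exchanged. The Schur test now bounds $\|O\|_{\rm abs}$. ∎

## Appendix C: Gluing the local inverses

Different references give different coefficient vectors for the same singlet. We reconcile them by working down the complex from $C_2$ to $C_0$.

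Let $a\le\Lambda$. Let $Z\subset V_0$ be a nonempty set of at most $2\Lambda$ strings, closed under flipping all spins. For $\theta\in(0,1]$ and an integer $\rho\ge1$, put

$$
\kappa=65+\lceil1/\theta\rceil,\quad D=\kappa\rho,\quad\sigma=(3D/a)^{1/4},\quad T=\sigma^{-\rho},\quad\mu=2T^\theta/\theta .
$$

Assume $T\ge2\Lambda$ and $\sigma\le\sigma_0$. Here $\sigma_0=\sigma_0(\theta)$ satisfies $\sigma_0\le1/(6e\kappa)$ and $C^\kappa\le\sigma_0^{-\theta}$. These conditions imply $a\ge100D$, $C^D\le\mu$ and $\ln T\le\mu$. For $1\le j\le58$, a Hamming ball of radius $j\rho$ contains at most $(2ea/(j\rho))^{j\rho}\le T^{5j}$ strings.

Let $Y_j$ be the set of strings within distance $j\rho$ of $Z$, so that $|Y_j|\le2\Lambda T^{5j}$. A matrix has *range* $r$ if its entries vanish between strings at distance greater than $r$.

**Lemma 5.** There are an absolute constant $c_0\ge1$ and a matrix $\hat\Gamma$ on $V_0$, of range $25\rho$ and with nonzero rows only in $Y_4$, such that

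$$
\|P\hat\Gamma Pz-Pz\|\le\frac{(\Lambda\mu)^{c_0}}T\ \ (z\in Z),\qquad\|P\hat\Gamma P\|\le\mu^{c_0},\qquad\|\hat\Gamma\|\le a\mu^{c_0}.
$$

*Proof.* Every exponent written $O(1)$ below is an absolute constant.

**Partition of unity.** We use a smooth version of a sparse partition [20]. For $x\in Z$, let $e_x(y)=T^{-\theta|x-y|/\rho}$ and $\bar g_x=e_x/\sum_{x'\in Z}e_{x'}$. For $y\in Y_4$, define $g_x(y)$ by normalizing $e_x(y)$ over only the references within distance $D$ of $y$. Set $g_x(y)=0$ if $|x-y|>D$ or $y\notin Y_4$. Thus $\sum_xg_x=1_{Y_4}$.

For $y\in Y_4$, the nearest reference has $e_x(y)\ge T^{-4\theta}$. The references beyond distance $D$ contribute at most $2\Lambda T^{-\theta\kappa}\le T^{-4\theta}$. Hence $g_x\le2\bar g_x$. Also, $\bar g_x(y)\le T^{2\theta|y-z|/\rho}\,\bar g_x(z)$ for all strings $y,z$.

It follows that, if every $O_x$ has range $j\rho$, then

$$
\Bigl\|\sum_xg_xO_x\Bigr\|_*\le2T^{2j\theta}\max_x\|O_x\|_*\qquad\text{for }*=1\text{ and }*=\mathrm{abs}.\tag{C1}
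$$

For the first norm, replace $g_x(y)$ by $2T^{2j\theta}\bar g_x(z)$ and sum column $z$. For the second, replace it by $2T^{j\theta}\sqrt{\bar g_x(y)\bar g_x(z)}$. Then use $\sum_x\|\sqrt{\bar g_x}\,u\|\,\|\sqrt{\bar g_x}\,v\|\le\|u\|\|v\|$.

**The operators.** Let $\tilde h_x$ be $h_x$ truncated to range $\rho$. Let $\tilde\Gamma_x$ be $\Gamma_x$ truncated to range $21\rho$. Define

$$
\begin{aligned}
k&=\sum_xg_x\tilde h_x:\ C_1\to C_2, & Q&=1-\partial k\ \text{ on }C_1,\\
b&=\sum_xg_xQ\tilde h_x:\ C_0\to C_1, & \Omega&=1-\partial b\ \text{ on }C_0,\\
\hat\Gamma&=\tfrac12\sum_xg_x\Omega\tilde\Gamma_x .
\end{aligned}
$$

The ranges of $k,Q,b,\Omega,\hat\Gamma$ are $\rho,2\rho,3\rho,4\rho,25\rho$, respectively. The identities $\partial Q=\partial$ and $P\Omega=P$ hold exactly.

**Norms.** We need a standard hypercube estimate (cf. Ref. [21]). Let $\mathcal A$ be the adjacency matrix of the $2a$-cube, and let $v\ge0$ be a unit vector supported on a set $Y$. For $s>0$, Jensen's inequality gives

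$$
e^{s\langle v|\mathcal A|v\rangle}\le\langle v|e^{s\mathcal A}|v\rangle\le|Y|\cosh^{2a}s\le|Y|e^{as^2}.
$$

Optimizing $s$ gives $\langle v|\mathcal A|v\rangle\le\sqrt{4a\ln|Y|}$. Taking $Y=Y_5$ shows that $\|\partial1_{Y_4}\|_{\rm abs}\le\sqrt a\,\mu^{O(1)}$.

The nonzero rows of $k$ and $b$ lie in $Y_4$. Lemmas 3 and 4 and Eq. (C1) therefore give, in turn,

$$
\|k\|_{\rm abs},\ \|b\|_{\rm abs}\le\frac{\mu^{O(1)}}{\sqrt a},\qquad\|Q\|_{\rm abs},\ \|\Omega\|_{\rm abs}\le\mu^{O(1)},\qquad\|\hat\Gamma\|\le a\mu^{O(1)}.
$$

The nonzero rows and columns of $\hat\Gamma$ lie in $Y_{29}$. Proposition 1 gives $\|1_{Y_{29}}P\|^2\le\mu^{O(1)}/a$, and hence $\|P\hat\Gamma P\|\le\mu^{O(1)}$.

**Approximate identities.** Write $u\approx v$ if $\|u-v\|\le(\Lambda\mu)^{O(1)}/T$. This relation is preserved by applying $\partial$, $g_x$ or any of the operators above, and by summing over $x\in Z$. It is also preserved by linear combinations whose coefficients have $\ell_1$ norm at most $(\Lambda\mu)^{O(1)}$. The columns of $\partial$ and $\tilde h_x$ are such combinations.

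By Eq. (B1) and Lemma 4, every string $w$ within distance $2D$ of $x$ satisfies

$$
(\partial\tilde h_x+\tilde h_x\partial)\,w\approx w-\Gamma_xPw ,\tag{C2}
$$

with the last term present only in $C_0$.

*Step 1.* Let $v\in Y_4$ be a string in $C_2$. The vector $g_x(\tilde h_x\partial v-v)$ vanishes unless $|x-v|\le D+2\rho$. In that case it is $\approx0$ by Eq. (C2). Summing over $x$ gives $k\partial v\approx v$. Hence $Q\partial v\approx0$.

*Step 2.* Let $u\in Y_1$ be a string in $C_1$. The vector $g_xQ(\tilde h_x\partial u-u)$ vanishes unless $|x-u|\le D+4\rho$. In that case it is $\approx-g_xQ\partial\tilde h_xu\approx0$, by Eq. (C2) and Step 1. Since $Qu$ is supported in $Y_4$, summing over $x$ gives $b\partial u\approx Qu$. Hence $\Omega\partial u\approx\partial u-\partial Qu=0$.

*Step 3.* Let $z\in Z$ with $|z-x|\le2D$. The vector $\tilde h_xz$ is supported in $Y_1$. Applying $\Omega$ to Eq. (C2) and using Step 2 gives $\Omega z\approx\Omega\Gamma_xPz$.

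*Step 4.* Let $F$ be the global rotation by $\pi$ about the $y$ axis. On $V_0$ it flips all spins up to a sign, and $PF=FP=P$. We claim that, for all $x,z\in Z$,

$$
g_x\Omega\tilde\Gamma_xPz\approx g_x\Omega(z+Fz).\tag{C3}
$$

First suppose $|z-x|\le2D$. Then $Fz$ is at distance at least $2a-2D$ from $x$, so $g_x\Omega Fz=0$. The operator $g_x\Omega$ reads only entries in $Y_8$. By Lemma 4 and the symmetry of $\Gamma_x$, each entry of $(\Gamma_x-\tilde\Gamma_x)Pz$ has modulus at most $a\mu^{O(1)}T^{-21}$. Since $|Y_8|^{1/2}\le\sqrt{2\Lambda}\,T^{20}$, we may replace $\tilde\Gamma_x$ by $\Gamma_x$. Step 3 then proves the claim. The case in which $Fz$ is within $2D$ of $x$ is the same, because $PFz=Pz$.

In the remaining case, both $z$ and $Fz$ are farther than $2D$ from $x$, and the right side of Eq. (C3) vanishes. The left side reads $Pz$ only at strings of $Y_{29}$ within distance $D+25\rho$ of $x$. These strings are at distance at least $40\rho$ from both $z$ and $Fz$. By Eq. (2), the entries of $Pz$ there have modulus at most $\binom a{20\rho}^{-1}\le T^{-80}$. Since $|Y_{29}|^{1/2}\le\sqrt{2\Lambda}\,T^{73}$, the left side is $\approx0$. This proves Eq. (C3).

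Finally, $\Omega(z+Fz)$ is supported in $Y_4$. Summing Eq. (C3) over $x$ and applying $P$ gives $2P\hat\Gamma Pz\approx P(z+Fz)=2Pz$. ∎

## Appendix D: Arbitrary spin and choice of parameters

We prove Lemma 2. Since $P$ is block diagonal in the configurations, it suffices to construct $\Gamma$ on each configuration that meets $Z$ and take the direct sum. Fix one such configuration with $n$ open shells. Let $Z_0$ be its part of $Z$, and put $a=n/2+S\le\Lambda$.

**Parameters.** Set

$$
\theta=\frac{\delta}{c_0(2c_0+9)},\qquad T_0=(2/\theta)^{2c_0}\Lambda^{2c_0+8}.
$$

Choose the smallest $\rho\ge1$ for which $\sigma\le\sigma_0$ and $T\ge T_0$.

Suppose there is no such $\rho$. Then $\rho_*=\lfloor\sigma_0^4a/(3\kappa)\rfloor$ satisfies $\sigma_0^{-\rho_*}<T_0$, so $a=O_\delta(\ln\Lambda)$. The whole configuration has at most $4^a\le\Lambda^{O_\delta(1)}$ determinants, and we take $\Gamma=1$ on it.

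Otherwise, note that $T=(a/(3\kappa\rho))^{\rho/4}$ grows by at most a factor $a^{1/4}$ when $\rho$ increases by one. Hence $T_0\le T\le\Lambda T_0$. Since $\theta c_0\le1/2$, the bounds of Lemma 5 become

$$
\frac{(\Lambda\mu)^{c_0}}T\le\Lambda^{-4},\qquad\mu^{c_0}=O_\delta(\Lambda^\delta).\tag{D1}
$$

**Reduction to a singlet.** Append $2S$ auxiliary spins, for a total of $2a$. Let $\hat P$ be the singlet projector on all of them. Let $\iota z$ be the string $z$ with every auxiliary spin down.

Define a matrix $\tilde J$ from the sector to $V_0$. Its entry $\tilde J(u,y)$ is nonzero only if $u$ is obtained from $\iota y$ by raising $k$ auxiliary spins and lowering $k$ physical spins, for some $k\ge0$. In that case,

$$
\tilde J(u,y)=\frac{(-1)^k}{\sqrt{2S+1}\,\binom{2S}{k}}.
$$

On spin-$S$ states, this is the Clebsch–Gordan coupling with the symmetric multiplet of the auxiliary spins to total spin zero. Thus $J=\tilde JP$ satisfies

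$$
J^\dagger J=P,\qquad\hat PJ=J,\qquad Jz=\sqrt{2S+1}\,\hat P\iota z .\tag{D2}
$$

For the last identity, note that the auxiliary spins of $\iota z$ are in the symmetric multiplet. Hence $\hat P\iota z$ lies in the range of $J$. It is determined by $J^\dagger\iota z=Pz/\sqrt{2S+1}$.

Apply Lemma 5 to the set $\iota Z_0$ together with its global flip. Let $\hat\Gamma_2$ consist of the rows of $\hat\Gamma$ farther than $4\rho$ from $\iota Z_0$, and replace this part by $F\hat\Gamma_2F$. The replacement preserves $\hat P\hat\Gamma\hat P$ and the range, and at most doubles $\|\hat\Gamma\|$. All nonzero rows are now within $4\rho$ of $\iota Z_0$, and all nonzero columns are within $29\rho$. Set

$$
\Gamma=\tilde J^\dagger\hat\Gamma\tilde J .
$$

**Verification.** By Eq. (D2), $P\Gamma P=J^\dagger\hat P\hat\Gamma\hat PJ$. Its norm is $O_\delta(\Lambda^\delta)$ by Eq. (D1). For $z\in Z_0$,

$$
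\|P\Gamma Pz-Pz\|=\sqrt{2S+1}\,\bigl\|J^\dagger(\hat P\hat\Gamma\hat P-\hat P)\,\iota z\bigr\|\le\Lambda^{-3}.
$$

The nonzero rows of $\hat\Gamma$ have at most $4\rho$ auxiliary spins up, and its nonzero columns have at most $29\rho$. Hence $\Gamma$ has range $4\rho+25\rho+29\rho=58\rho$. Its nonzero columns lie within $58\rho$ of $Z_0$. A ball of that radius has at most $T^{290}\le\Lambda^{O_\delta(1)}$ elements, which proves property 1.

Finally, $P\Gamma=J^\dagger\hat\Gamma\tilde J$ involves only $\Lambda^{O_\delta(1)}$ nonzero entries of $\tilde J$, each of modulus at most one. Therefore $\|P\Gamma\|\le\Lambda^{O_\delta(1)}$. Choosing $K_1$ large enough completes the proof. ∎
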